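# Convex grid drawings on the torus: a short proof, with quadratic area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castelli Aleardi, Devillers and Fusy proved that an essentially 3-connected toroidal map with $n$ vertices and face-width $c$ has a convex drawing, computable in linear time, on a periodic grid of size at most $2n\times(1+2n(c+1))$. We give a short, self-contained proof. It also improves the grid to $n\times\min(c+3,6)\,n$, and so the area from $O(n^{5/2})$ to $6n^2$.

## 1. Introduction

A toroidal map $G$ is *essentially 3-connected* if its lift $\tilde G$ to the plane is simple and 3-connected. The map $G$ itself may have loops and multiple edges. Its *face-width* $c\ge1$ is the least number of vertices on a non-contractible closed curve that meets $G$ only in vertices.

A *convex drawing on the $w\times h$ grid* is a crossing-free straight-line drawing on the flat torus $\mathbb R/w\mathbb Z\times\mathbb R/h\mathbb Z$, with vertices at integer points and all angles at most $\pi$.

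**Previous results.**

- Gonçalves and Lévêque [6] draw simple toroidal triangulations on an $O(n^2)\times O(n^2)$ grid.
- The main theorem of Castelli Aleardi, Devillers and Fusy [2] gives, in linear time, a convex drawing of every essentially 3-connected toroidal map with $w\le 2n$ and $h\le 1+2n(c+1)$. The area is $O(n^{5/2})$. I know of no other proof, and no better bound, in this generality.
- For simple triangulations, Castelli Aleardi, Feng and Fusy [3] recently gave a simple linear-time algorithm with $w\le 2n$ and $h\le 5n$. In that case convexity is automatic, and there are no loops or multiple edges.

We prove the following.

**Theorem.** *Given an essentially 3-connected toroidal map with $n$ vertices and face-width $c$, one can compute in linear time a convex drawing on a $w\times h$ grid with*
$$w\le n,\qquad h\le \min(c+3,\,6)\,n .$$

Since $c+3\le 2(c+1)$, this contains the main theorem of [2].

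**What is new.** The proof in [2] cuts the torus into one cylinder and develops canonical orderings on it. It then needs further constructions for non-contractible 2-separations, for 1-separations, for 2-separations at the lower boundary, and for boundaries that meet. These involve auxiliary edges, redrawing, and calls to a planar drawing algorithm.

We instead keep cutting until the two boundaries of every piece touch. Each piece then opens into a plane graph with two terminals, so no canonical ordering on the cylinder is needed and none of those cases arises. We draw each piece with a single peeling rule and a single placement formula, and stack the pieces. Stretching the small pieces horizontally makes the total height linear. No earlier drawing theorem is used.

**Borrowed ideas.** Tambourines come from [1], and the way to find one (go up, then come back down) comes from [2]. The peeling is a variant of Kant's canonical ordering [7], and uses his counters. The placement is inspired by Chrobak and Kant [4], with the usual shifts replaced by lengths reserved in advance. Drawing part of a graph upside down also appears in [2, 8].

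## 2. It suffices to check faces

Faces are taken to be closed sets. Since $\tilde G$ is simple and 3-connected, its degrees are at least 3 and the following standard fact holds.

> **(F)** Each face of $\tilde G$ is bounded by a simple cycle, and two faces meet in nothing, a vertex, or an edge.

Indeed, otherwise a closed curve through one or two faces, meeting $\tilde G$ in at most two vertices, would have vertices on both sides.

Given positions for the vertices, call a face *good* if its edges, read counterclockwise from a suitable vertex, are nonzero vectors, not all parallel, whose directions are nondecreasing within $[-90^\circ,270^\circ]$. These edges then go once counterclockwise around a convex polygon of positive area.

**Lemma 1.** *Place the vertices of $\tilde G$ periodically, so that the deck transformations correspond bijectively to the translations of a lattice $\Lambda$. If all faces are good, the result is a crossing-free convex drawing of $G$ on $\mathbb R^2/\Lambda$.*

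*Proof.* Map each face homeomorphically onto its polygon, periodically and consistently along edges. The two faces at an edge lie on opposite sides of it. The angles at each vertex sum to a positive multiple of $2\pi$. By Euler's formula, all the angles of $G$ sum to $\sum_f(\deg f-2)\pi=2\pi n$, so the sum at each vertex is exactly $2\pi$.

The induced map of tori is therefore a local homeomorphism, hence a covering. It is bijective on fundamental groups, so it is a homeomorphism. ∎

## 3. Cutting the torus into layers

Cut the torus along a simple non-contractible cycle $\Gamma$ of $G$, and stack copies of the result to form an infinite vertical cylinder. Let $\sigma$ be the upward shift by one copy. The cylinder is the quotient of the plane by a deck transformation $\tau$, which we view as pointing to the right.

A *ring* is a simple cycle that goes around the cylinder; it may have length 1 or 2. For rings, write $L\le L'$ if $L'$ lies on or above $L$, and $L<L'$ if they are also disjoint.

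**Lemma 2.** *For every ring $L$ there is a ring $L^+>L$ such that the face below each edge of $L^+$ touches $L$. Every ring $L'>L$ satisfies $L^+\le L'$. One can find $L^+$ in time linear in the size of the region between $L$ and $L^+$.*

*Proof.* Add, modulo 2, the edge set of $L$ and the boundaries of all faces above $L$ that touch $L$. The sum $X$ consists of the edges that separate the faces below or touching $L$ from the other faces. So $X$ lies strictly above $L$. It has even degrees and is homologous to $L$ modulo 2.

Split $X$ into simple cycles. At least one is a ring, recognised by the parity of its crossings with a fixed dual path along the cylinder. Take it as $L^+$. Each of its edges borders a face touching $L$. Such faces lie below every ring $L'>L$, including $L^+$, and all the claims follow. ∎

Define $L^-<L$ symmetrically. A *tambourine* is a pair of rings $T<B$ such that no vertex lies strictly between them, and every edge between them joins $T$ to $B$. These edges are its *rungs*.

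**Lemma 3.** *Let $B=L^+$ and $T=B^-$. Then $L\le T$, the ring $T$ meets $L$, and $(T,B)$ is a tambourine.*

*Proof.* Since $L<B$, the mirror image of Lemma 2 gives $L\le T$. The face below any edge of $B$ lies above $T$ and touches $L$, so it touches $L$ at a vertex of $T$. In particular $T$ meets $L$.

Now lift to the plane. No path through the open strip between $T$ and $B$ joins two vertices of $B$, since it would cut off from $T$ the face below some edge of $B$. Likewise no such path joins two vertices of $T$, because the face above each edge of $T$ touches $B$.

Hence a connected component formed by vertices of the open strip would have at most one neighbour on $B$ and at most one on $T$, contradicting 3-connectivity. So the open strip has no vertices, and all its edges are rungs. ∎

A *layer* is the closed region between two rings $B\le T$ that have a common vertex.

**Lemma 4.** *In linear time one can choose $\Gamma$ and find rings*
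$$B_1\le T_1<B_2\le T_2<\dots<B_k\le T_k<B_{k+1}=\sigma B_1$$
*such that each $(B_i,T_i)$ is a layer, each $(T_i,B_{i+1})$ is a tambourine, and $k\le c$.*

*Proof.* Apply Lemma 3 to a copy $L$ of $\Gamma$ to get a tambourine $(T_0,B_1)$. Then $B_1\le\sigma L\le\sigma T_0$. As long as $B_i$ is disjoint from $\sigma T_0$, apply Lemma 3 to $B_i$ to get $(T_i,B_{i+1})$. By Lemma 2, $B_{i+1}\le\sigma T_0$. When $B_k$ meets $\sigma T_0$, put $T_k=\sigma T_0$.

The regions processed have disjoint interiors and lie within two copies of the cut torus, so the total time is linear.

Do this for two cycles $\Gamma$ that form a homology basis, found in linear time from a tree–cotree decomposition [5], and keep the one with smaller $k$. For at least one of them, a curve realising the face-width lifts to a curve in the cylinder from a vertex $z$ to $\sigma^jz$ with $j\ne0$. This curve passes through $c$ faces, and its ends are $|j|k$ layers apart. Each face meets only one layer or two consecutive layers, so $k\le c$. ∎

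The $k$ layers together contain exactly one copy of each vertex of $G$.

## 4. Drawing one layer

**Proposition 5.** *Let $(B,T)$ be a layer with $m$ vertices, let $w\ge m$ be an integer, and put $\nu=\lfloor w/m\rfloor$. In time $O(m)$ one can give the vertices of its lift integer coordinates $(x,y)$, with $\tau$ acting as translation by $(w,0)$, so that:*

1. *all faces of the layer are good;*
2. *$|y|\le m-1$ at every vertex;*
3. *the edges of $T$ and $B$, read from left to right, are nonzero and have directions in $[-90^\circ,\arctan(1/\nu)]$;*
4. *$T$ turns right only at vertices with an edge above $T$, and $B$ turns left only at vertices with an edge below $B$.*

Work in the plane. Choose a common vertex $s$ of the two lifted rings and put $t=\tau s$. Until §4.4, $T$ and $B$ denote their subpaths from $s$ to $t$. The words "above" and "below" refer to the periodic extensions of these paths.

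The part $H$ of $\tilde G$ between $T$ and $B$ has $m+1$ vertices. It is a chain of common edges and *beads*, a bead being a disc bounded by subpaths of $T$ and $B$ that share only their ends. We peel faces off $H$ until $T=B$, and then put them back.

### 4.1. Peeling

A vertex of $T$ is *active* if it is $s$ or $t$, or if it has an edge of $\tilde G$ above $T$. A *gap* is a subpath of $T$ between consecutive active vertices. An active vertex $v\in T\setminus B$ is *free* if every face of $H$ at $v$ meets $T$ in a connected set.

**Lemma 6.** *If $T\setminus B$ has an active vertex, it has a free vertex.*

*Proof.* We may assume that some face of $H$ meets $T$ in a disconnected set. Choose a shortest subpath $S$ of $T$ that meets some face $f$ of $H$ in exactly its two distinct ends.

Suppose $S$ has no active interior vertex. Then $S$ lies on a single face $g$ above $T$. By (F), $f\cap g$ is an edge joining the ends of $S$. This edge lies on $T$, so it equals $S$, contrary to the choice of $S$.

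So $S$ has an active interior vertex $v$. As $S$ lies on the upper side of the bead containing $f$, we have $v\notin B$. Each face of $H$ at $v$ is enclosed by $S$ and an arc through $f$, so it meets $T$ only within $S$. It contains $v$, so by the minimality of $S$ this intersection is connected. Thus $v$ is free. ∎

**The peeling step.** Take a free vertex $v$ and remove all faces $f_1,\dots,f_q$ of $H$ at $v$, numbered from left to right. Together they meet $T$ in a path
$$u=v_0,\ v_1,\ \dots,\ v_r,\ v_{r+1}=u',\qquad\text{where } v=v_j,\quad 1\le j\le r .$$
Write $e_i=v_iv_{i+1}$. Among $v_1,\dots,v_r$, only $v$ can have edges below $T$. So all of them are active, as degrees are at least 3.

Let $vu_1,\dots,vu_{q-1}$ be the edges below $T$ at $v$, called *spokes*, and put $u_0=u$ and $u_q=u'$. Apart from spokes and edges of $T$, the boundary of $f_i$ is a path $Q_i$ from $u_{i-1}$ to $u_i$. By (F) and freeness, $Q_1\cdots Q_q$ is a simple path that meets $T$ only at its ends. Substituting it for $e_0\cdots e_r$ gives the new upper path $T'$. Exactly $r$ vertices leave $H$.

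The gaps change as follows.

- The paths $Q_1,\dots,Q_q$ are gaps of $T'$.
- Each $e_i$ was a gap of $T$, except $e_0$ if $u$ was inactive and $e_r$ if $u'$ was inactive.
- All other gaps of $T$ survive. In the exceptional cases, one loses its last edge $e_0$ or its first edge $e_r$.

Peel until $T\setminus B$ has no active vertex. Then peel $B$ in the same way, with the picture rotated by $180^\circ$. The set $T\setminus B$ only shrinks during this second phase. If a bead remained, it would have no active vertex other than its two ends, and these would separate $\tilde G$. So we finish with a single path $P=T=B$.

### 4.2. Reserving space

During the peeling each gap carries a nonnegative integer *load*, initially 0. In a step, let $\ell_i$ be 1 plus the load of $e_i$, with $\ell_i=1$ if $e_i$ is not a gap. Put
$$\lambda=\ell_0+\dots+\ell_{j-1},\qquad \rho=\ell_j+\dots+\ell_r .$$
Start each $Q_i$ at load 0, then add $\lambda$ to $Q_1$ and $\rho-1$ to $Q_q$ (which may be the same gap). Surviving gaps keep their loads. The total load rises by $r$, so it counts the removed vertices.

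At the end, $P$ has upper gaps and lower gaps. Give each edge of $P$ length 1, and add the load of every upper or lower gap to the length of one of its edges. The lengths sum to $m$.

### 4.3. Putting the faces back

We use auxiliary integer coordinates $(a,b)$. Draw $P$ from $s=(0,0)$ to $t=(m,-m)$, an edge of length $\ell$ being the vector $(\ell,-\ell)$. Undo the upper steps in reverse order, maintaining this invariant, which holds for $P$:

> **(I)** A gap of load $d$ consists of zero or more edges pointing south, then a straight segment $(\alpha,-\beta)$ with $\alpha>d$ and $\beta\ge d$, then zero or more edges pointing east.

To undo a step, keep all existing positions and place $v_1,\dots,v_r$ so that
$$e_0=(\alpha,\,1-\ell_0),\qquad e_i=(\ell_i,-\ell_i)\quad(0<i<r),\qquad e_r=(\delta,-\beta).$$
Here $\delta=\ell_r$ if $e_r$ is a gap, and $\delta=0$ otherwise. The integers $\alpha$ and $\beta$ are determined by $\sum e_i=u'-u$.

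**The invariant is preserved.** By (I) for $Q_1,\dots,Q_q$, from $u$ to $u'$ the coordinate $a$ rises by at least $\lambda+\rho$ and $b$ falls by at least $\lambda+\rho-1$. Hence $\alpha\ge\ell_0$ and $\beta\ge\ell_r$. So every $e_i$ that is a gap satisfies (I). If $e_0$ is not a gap, it points east and is appended to a gap. If $e_r$ is not a gap, it points south and is prepended to a gap.

**The new faces are good.** The same inequalities give the directions
$$e_r\in[-90^\circ,-45^\circ],\qquad e_i=-45^\circ\quad(0<i<r),\qquad e_0\in(-45^\circ,0^\circ].\tag{1}$$
If $q\ge2$, then (I) for $Q_1$ and $Q_q$ gives
$$b(v)=b(u)-\lambda+1>b(u_1),\qquad a(v)\ge a(u')-\rho\ge a(u_{q-1}).$$
Along $T'$, $a$ is nondecreasing and $b$ is nonincreasing. So every spoke, directed towards $v$, has direction in $(0^\circ,90^\circ]$.

Counterclockwise, the boundary of $f_i$ therefore reads as follows.

| Part of the boundary | Directions |
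|---|---|
| $Q_i$ | nondecreasing in $[-90^\circ,0^\circ]$ |
| spoke $u_iv$, if $i<q$ | in $(0^\circ,90^\circ]$ |
| reversed edges of $T$, if any | nondecreasing in $[90^\circ,180^\circ]$ |
| spoke $vu_{i-1}$, if $i>1$ | in $(180^\circ,270^\circ]$ |

These edges are not all parallel. If $q=1$, compare $e_0$ with $e_r$. If $q\ge2$, compare a spoke with the middle segment of $Q_i$. So $f_i$ is good.

**Heights.** By (1), each new vertex has a larger value of $a+b$ than $u$. It also has $b\le0$. Finally it has $a\le m-1$, because the last edge of the upper path is an edge of $P$ or an $e_r$ with $\delta>0$. Hence
$$0\le a+b\le m-1\tag{2}$$
throughout the upper half.

Draw the lower half on the same path $P$ by the same rule, rotated by $180^\circ$.

### 4.4. Stretching to width $w$

Move $t$ by $(\varepsilon,-\varepsilon)$, where $\varepsilon=w/\nu-m\ge0$. Every edge at $t$ is an edge of $P$, an $e_r$ of the upper half, or an $e_0$ of the rotated lower half. Since $t$ is always active, such an edge lies in the middle segment of any gap containing it. The move therefore preserves (1), the shapes of the gaps and the spokes. All faces stay good.

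Now apply the orientation-preserving linear map
$$(x,y)=(\nu a,\ a+b).$$
All vertices land on integer points, with $s=(0,0)$ and $t=(w,0)$. Repeat the drawing periodically.

Property 1 is preserved by the linear map. Property 2 follows from (2). Property 3 holds because an edge $(\alpha,-\beta)$ with $\alpha,\beta\ge0$ becomes $(\nu\alpha,\alpha-\beta)$. Property 4 follows from (I) at interior vertices of gaps. It also holds at the copies of $s$, which by (2) are lowest points of $T$ and highest points of $B$.

### 4.5. Running time

Only the search for free vertices needs comment. For each remaining face $f$, maintain the numbers of its vertices and edges on $T$. Their difference is the number of components of $f\cap T$. Each vertex and edge enters $T$ at most once, so this costs $O(m)$.

Call $f$ *large* if $f\cap T$ is neither empty, nor a vertex, nor an edge. While $f$ remains, $f\cap T$ only grows, so this status changes $O(1)$ times. Each vertex can thus count its large faces at total cost $O(m)$. Maintain two lists:

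- the active vertices of $T\setminus B$ that lie on no large face;
- the large faces $f$ for which $f\cap T$ is connected.

A vertex in the first list is free. For a face $f$ in the second list, any interior vertex of the path $f\cap T$ is free. Conversely, a free vertex is in the first list or lies on a face in the second. Apart from these updates, a step takes time proportional to the size of the faces it removes. This proves Proposition 5. ∎

## 5. Stacking the layers: proof of the Theorem

Let the layers of Lemma 4 have $n_1,\dots,n_k$ vertices, so that $\sum n_i=n$. With indices modulo $k$, put
$$w=\max_i n_i,\qquad \nu_i=\lfloor w/n_i\rfloor,\qquad \mu_i=w/\nu_i,\qquad M_i=\max(\mu_i,\mu_{i+1}).$$
Draw each layer by Proposition 5. Layer $i$ lies in a horizontal band of height $2n_i-2$. Layer $k+1$, the image of layer 1 under $\sigma$, gets a copy of the drawing of layer 1. We translate layers $2,\dots,k+1$ into position, one after another.

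**Horizontal positions.** The *offset* of a rung is the $x$-coordinate of its upper end minus that of its lower end. Along $T_i$ and $B_{i+1}$, $x$ is nondecreasing and gains $w$ per period. So any two offsets in one tambourine differ by at most $w$.

For $i<k$, translate layer $i+1$ so that the least offset is 1. All offsets then lie in $[1,w+1]$. For $i=k$, translate by a multiple of $w$ so that the least offset lies in $[1,w]$. All offsets then lie in $[1,2w]$.

**Vertical positions.** Between bands $i$ and $i+1$ leave a space of $\lfloor M_i\rfloor+2$ if $i<k$, and of $\lfloor 2M_k\rfloor+2$ if $i=k$. Since $M_i\le w$, every rung of the $i$-th tambourine has slope greater than $M_i/w$. So its direction lies in $(\theta,90^\circ)$, where
$$\tan\theta=M_i/w=\max(1/\nu_i,\,1/\nu_{i+1}).$$

Layer $k+1$ is now layer 1 translated by a vector $(jw,h)$ with $j\in\mathbb Z$. The placement therefore extends periodically to $\tilde G$, with lattice $w\mathbb Z\times h\mathbb Z$.

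**Convexity.** A face of the $i$-th tambourine lies between two consecutive rungs. By properties 3 and 4, its boundary reads counterclockwise as follows.

| Part of the boundary | Directions |
|---|---|
| subpath of $T_i$ | nondecreasing in $[-90^\circ,\theta]$ |
| rung, upwards | in $(\theta,90^\circ)$ |
| subpath of $B_{i+1}$, reversed | nondecreasing in $[90^\circ,180^\circ+\theta]$ |
| rung, downwards | in $(180^\circ+\theta,270^\circ)$ |

Since $\tilde G$ is simple, at least one of the two subpaths has an edge, and that edge is not parallel to a rung. So the face is good. The faces inside the layers are good too, and Lemma 1 gives a convex drawing on the $w\times h$ grid. Every stage takes linear time.

**Size.** Clearly $w\le n$. Adding up bands and spaces gives
$$h\le 2n+M_k+\sum_{i=1}^k M_i.\tag{3}$$
As $M_i\le w\le n$ and $k\le c$, we get $h\le(c+3)n$.

Moreover $\mu_i\le2n_i$ for every layer, and $\mu_i=w$ for a largest one. So $\sum\mu_i\le 2n-w$, and (3) gives
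$$h\le 2n+w+2\sum_i\mu_i\le 6n. \qquad ∎$$

**Remark.** One may take $w=2N$ instead, where $N=\max n_i$. Then $\nu_i\ge2$, so $\mu_i\le\min(N,\tfrac32n_i)$, and (3) gives
$$h\le 2n+N+2\bigl(N+\tfrac32(n-N)\bigr)=5n.$$
Thus the $2n\times5n$ bound of [3] for simple triangulations also holds for convex drawings of all essentially 3-connected toroidal maps.
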